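\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Avec}{{\bf A}}
\newcommand{\Hvec}{{\bf H}}
\newcommand{\hvec}{{\bf h}}
\newcommand{\bvec}{{\bf b}}
\newcommand{\kvec}{{\bf k}}
\newcommand{\xvec}{{\bf x}}
\newcommand{\yvec}{{\bf y}}
\newcommand{\zvec}{{\bf z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qed}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{ROUND SPHERES MINIMIZE THE GROUND STATE\\
OF A MEAN CURVATURE SCHR\"ODINGER OPERATOR\\
IN EVERY DIMENSION AND CODIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
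\maketitle

\begin{abstract}
Let $M$ be a closed $n$-dimensional submanifold of Euclidean space, of
any codimension, with mean curvature vector $\Hvec$, and consider the
operator $-\Delta+g|\Hvec|^2$ on $M$. For curves, the recent proof of
the ovals conjecture determines the couplings $g$ at which the circle
minimizes the lowest eigenvalue for given length. We take up this
question in higher dimensions. We prove that for every $n\ge2$ and
$0<g\le 1/4$, the round sphere is the unique minimizer among all
submanifolds of given volume, and that $1/4$ is the largest coupling
for which this is true in all dimensions. For $n\ge4$ the range
includes $g=1/n$, which gives a direct analogue of the ovals
inequality. The theorem is a special case of a sharp weighted
inequality, which also yields a family of sharp Sobolev inequalities
ending at the $L^2$ Michael--Simon inequality of Case and Mengesha.
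The critical coupling in a fixed dimension $n\ge 2$ remains unknown.
\end{abstract}

%*********************************************************
\section{Introduction}
\label{sec:intro}

Let $M$ be a smooth, closed, connected manifold of dimension $n\ge1$,
and let $\xvec:M\to\R^N$ be a smooth immersion. We give $M$ the induced
metric, and write $\Avec$ for the second fundamental form and
$\Hvec=\tr\Avec=\Delta\xvec$ for the mean curvature vector. Thus
$|\Hvec|=n$ on the unit sphere $S^n$, and $|\Hvec|=\kappa$ is the usual
curvature when $M$ is a curve. For $g>0$, let
\begin{equation}\label{eq:e0}
e_0(M,g)=\inf_{u\ne0}
\frac{\int_M \bigl(|\nabla u|^2+g|\Hvec|^2u^2\bigr)}{\int_M u^2}
\end{equation}
be the ground state energy of $-\Delta+g|\Hvec|^2$. Define $R=R(M)$ by
$|M|=R^n|S^n|$, where $|\cdot|$ denotes $n$-dimensional volume. The
round sphere of radius $R$ has a constant ground state, with energy
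$gn^2/R^2$. We ask for which couplings the isoperimetric inequality
\begin{equation}\label{eq:main}
e_0(M,g)\ge \frac{g\,n^2}{R^2}
\end{equation}
holds for every $M$ of dimension $n$, in every codimension. Since
$e_0(M,g)/g$ is nonincreasing in $g$, these couplings form an interval.
We call its right endpoint the {\em critical coupling} $g_n$.

In this article, we prove that $g_n\ge1/4$ for all $n$, and that
$g_n\to1/4$ as $n\to\infty$. No assumption is made on the topology,
the codimension or the sign of the curvature, and $M$ may intersect
itself.

The question goes back to Exner, Harrell and Loss \cite{EHL}, who proved
Eq.~(\ref{eq:main}) for plane curves when $g\le1/4$ and showed that it
fails for $g>1$. The case $n=g=1$ is the ovals conjecture of Benguria
and Loss \cite{BL}, who related it to the Lieb--Thirring inequality for
two bound states. Burchard and Thomas \cite{BT} proved that the
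conjectured minimizers are local minimizers. They also analyzed the
{\em collapsed} curve, a doubly traversed segment, which overtakes the
circle at $g=1$. After work of Linde \cite{Linde} and Denzler
\cite{Denzler}, the conjecture was proved by Suragan \cite{Suragan}.
Thus $g_1=1$.

In higher dimensions, two couplings have received particular attention.
Harrell and Loss \cite{HL} found a sharp bound for the second
eigenvalue of $-\Delta-|\Hvec|^2/n$ on hypersurfaces. Reversing the sign
of their potential gives $g=1/n$, which is the coupling of the ovals
problem when $n=1$. The coupling $g=1/4$ is the one that occurs in the
universal eigenvalue inequalities of El Soufi, Harrell and Ilias
\cite{EHI}.

We know of three earlier results that bear on Eq.~(\ref{eq:main}) for
$n\ge2$. For surfaces of genus zero in $\R^3$, the case $g=1/4$
follows by combining B\"ar's lower bound for the Dirac operator
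\cite{Bar} with an upper bound of Agricola and Friedrich \cite{AF}.
In general, Brendle's logarithmic Sobolev inequality \cite{Br2} and
Jensen's inequality give
$e_0(M,1/4)\ge\frac12\pi e n|M|^{-2/n}$. This misses the value of the
sphere by a factor that tends to one as $n\to\infty$; for surfaces it
has $\pi e$ in place of $4\pi$. The closest result is the sharp $L^2$
Michael--Simon inequality of Case and Mengesha \cite{CM}, which holds
for $n\ge3$ in any codimension. By H\"older's inequality, it implies
Eq.~(\ref{eq:main}) for $g\le (n-2)/(4n)$. Their proof rests on
conformal invariance, which is present only at that coupling. It gives
nothing for surfaces, and it reaches $g=1/4$ in no dimension.

The argument of \cite{EHL} uses only a lower bound on the total
curvature. No such bound suffices when $n\ge 2$, because an abstract
potential with prescribed integral can be concentrated on a set of
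small capacity, where it has almost no effect on the ground state; see
Freitas \cite{Freitas}. The ground state must therefore be tied more
closely to the immersion. Our main result is the following. Here $B^n$
is the unit ball of $\R^n$, and $j_n$ is the first positive zero of the
Bessel function $J_{n/2-1}$.

\begin{theorem}\label{thm:main}
{\rm (a)} Eq.~(\ref{eq:main}) holds for all $n\ge1$, all $N>n$, and all
$0<g\le1/4$. If $n\ge2$, there is equality if and only if $\xvec$ maps
$M$ diffeomorphically onto a round sphere.

{\rm (b)} The critical coupling satisfies
\begin{equation}\label{eq:gn}
\frac14\le g_n\le \frac{j_n^2}{n^2}
\left(\frac{2|B^n|}{|S^n|}\right)^{2/n}\le\frac14+O(n^{-2/3})\ .
\end{equation}
For each $g>1/4$, Eq.~(\ref{eq:main}) fails for some convex
hypersurface in every sufficiently large dimension.
\end{theorem}

In particular, the ovals inequality extends to $n\ge4$ in the form
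$e_0(M,1/n)\ge n/R^2$. We do not determine $g_n$ for any fixed
$n\ge2$, and we leave the coupling $g=1/n$ open for $n=2$ and $n=3$.

It turns out to be no harder to prove an inequality that contains an
arbitrary weight. In this form, the coupling $1/4$ is optimal in each
single dimension.

\begin{theorem}\label{thm:weight}
For every smooth positive function $w$ on $M$ and every $u\in H^1(M)$,
\begin{equation}\label{eq:weight}
\int_M\frac1w\Bigl(|\nabla u|^2+\frac14|\Hvec|^2u^2\Bigr)
\ \ge\ \frac{n^2}{4}\left(\frac{|S^n|}{\int_M w^n}\right)^{2/n}
\int_M w\,u^2\ .
\end{equation}
If $n\ge2$ and $u\ne0$, there is equality if and only if $M$ is a round
sphere and, after a similarity that takes it to $S^n\subset\R^{n+1}$,
\begin{equation}\label{eq:extremal}
w=\frac{c_1}{\sqrt{1+|\bvec|^2}+\bvec\cdot\xvec}\ ,\qquad u=c_2\,w^{n/2}
\end{equation}
for some $\bvec\in\R^{n+1}$, $c_1>0$ and $c_2\ne0$.
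\end{theorem}

We use the Alexandrov--Bakelman--Pucci method in the form that Brendle
developed for submanifolds \cite{Br1,Br2}. The map from the normal
bundle to $\R^N$, the bound on its Jacobian, and the choice of a
potential through a Poisson equation all come from those papers.
Related transport arguments give Sobolev inequalities on minimal
submanifolds \cite{BKM,XZ}. The new point concerns the integral over
the normal space. Brendle's Gaussian density leads there to an
estimate that is strict on spheres. With the density
$(1+|\xi|^2)^{-(N+n)/2}$, the integral can be evaluated exactly, and the
linear dependence of the Jacobian bound on $\Hvec$ cancels against the
potential $|\Hvec|^2/4$, whatever the value of $\Hvec$.

Section~\ref{sec:weight} contains the proof of
Theorem~\ref{thm:weight} and ends with that of
Theorem~\ref{thm:main}(a). In Section~\ref{sec:nonlinear}, we choose the
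weight from a nonlinear ground state and obtain sharp Sobolev
inequalities. Section~\ref{sec:collapsed} treats the higher-dimensional
version of the collapsed curve and proves Theorem~\ref{thm:main}(b).
The integral over the normal space is computed in
Section~\ref{sec:normal}. The Appendix extends the inequality to
submanifolds with boundary.

%*********************************************************
\section{Weighted ground states}
\label{sec:weight}

Put $m=N-n$ and $\hvec=\Hvec/n$. We identify $T_pM$ and the normal space
$T_p^\perp M$ with subspaces of $\R^N$, and symmetric bilinear forms on
$T_pM$ with symmetric operators. The geometry enters only through the
following statement.

\begin{prop}\label{prop:volume}
Let $\phi$ and $w>0$ be smooth functions on $M$ such that
\begin{equation}\label{eq:sub}
\frac{\Delta\phi}{n}\le w\bigl(1+|\nabla\phi|^2\bigr)-\frac{|\hvec|^2}{4w}\ .
\end{equation}
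Then
\begin{equation}\label{eq:volume}
\int_M w^n\ge 2^{-n}|S^n|\ .
\end{equation}
If there is equality in Eq.~(\ref{eq:volume}), then at every point of
$M$
\begin{equation}\label{eq:rigid}
\Avec\cdot\yvec=(\hvec\cdot\yvec)\,I\quad(\yvec\in T_p^\perp M)\ ,\qquad
\nabla^2\phi=\Bigl(w\bigl(1+|\nabla\phi|^2\bigr)
-\frac{|\hvec|^2}{4w}\Bigr)I\ .
\end{equation}
\end{prop}

\noindent{\sc Proof.}\
For $(p,\yvec)$ in the normal bundle $T^\perp M$, set
$$
\Phi(p,\yvec)=\nabla\phi(p)+\yvec\in\R^N\ ,\qquad
S(p,\yvec)=\nabla^2\phi(p)-\Avec(p)\cdot\yvec\ ,
$$
and let $\mathcal C$ be the closed set on which $S$ is positive
semidefinite.

We claim that $\Phi(\mathcal C)=\R^N$. Given $\xi\in\R^N$, let $p$ be a
minimum point of the function $\phi-\xi\cdot\xvec$ on $M$. The gradient
vanishes at $p$, so that $\yvec=\xi-\nabla\phi(p)$ is normal. The
Hessian at $p$ equals $S(p,\yvec)$ and is positive semidefinite. Hence
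$(p,\yvec)\in\mathcal C$ and $\Phi(p,\yvec)=\xi$.

To compute the Jacobian of $\Phi$, trivialize $T^\perp M$ locally by an
orthonormal frame. Differentiation along the fibers gives the identity
of the normal space. Differentiation along $M$ gives a map whose
tangential part is $S$. So $D\Phi$ is block triangular, and its
Jacobian with respect to the measure $d{\rm vol}(p)\,d\yvec$ is
$|\det S|$.

Write $\rho^2=1+|\nabla\phi|^2$ and
$$
T(p,\yvec)=w\rho^2-\frac{|\hvec|^2}{4w}-\hvec\cdot\yvec\ .
$$
By Eq.~(\ref{eq:sub}), $\tr S=\Delta\phi-\Hvec\cdot\yvec\le nT$. The
inequality between the arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
0\le\det S\le\Bigl(\frac{\tr S}{n}\Bigr)^n\le T_+^n
\qquad\mbox{on }\mathcal C\ ,
\end{equation}
where $T_+=\max\{T,0\}$. We apply the area formula with the density
$(1+|\xi|^2)^{-n-m/2}$. Since $1+|\Phi|^2=\rho^2+|\yvec|^2$, we get
\begin{align}
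\int_{\R^N}\frac{d\xi}{(1+|\xi|^2)^{n+m/2}}
&\le\int_{\mathcal C}\frac{\det S}{(\rho^2+|\yvec|^2)^{n+m/2}}
\,d\yvec\,d{\rm vol}\nonumber\\
&\le\int_M\int_{T_p^\perp M}\frac{T_+^n}{(\rho^2+|\yvec|^2)^{n+m/2}}
\,d\yvec\,d{\rm vol}
\ =\ C_{n,m}\int_M w^n\ .\label{eq:chain}
\end{align}
The last step is Lemma~\ref{lem:normal}, which is proved in
Section~\ref{sec:normal}, and
$C_{n,m}=\int_{\R^m}(1+|\zvec|^2)^{-n-m/2}d\zvec$. On the left of
Eq.~(\ref{eq:chain}), we integrate first over the last $m$ coordinates.
By scaling and stereographic projection, the result is
$$
C_{n,m}\int_{\R^n}\frac{d\zeta}{(1+|\zeta|^2)^n}=C_{n,m}\,2^{-n}|S^n|\ .
$$
The constant $C_{n,m}$ cancels, and Eq.~(\ref{eq:volume}) follows.

Suppose that equality holds. Then almost every point of the open set
$\{T>0\}$ belongs to $\mathcal C$ and satisfies $\det S=T^n$. At such a
point Eq.~(\ref{eq:amgm}) forces $S=TI$. By continuity, $S=TI$
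throughout $\{T>0\}$. For fixed $p$, the set of $\yvec$ with $T>0$ is an
open half-space if $\hvec(p)\ne0$, and the entire normal space if
$\hvec(p)=0$. Both $S$ and $TI$ are affine in $\yvec$, so they agree for
all $\yvec$. Comparing their linear and constant terms gives
Eq.~(\ref{eq:rigid}).
\qed

\noindent{\sc Proof of Theorem~\ref{thm:weight}.}\
Fix $w$, and let $\lambda$ be the infimum of
\begin{equation}\label{eq:quotient}
\frac{\int_M w^{-1}\bigl(|\nabla u|^2+\frac14|\Hvec|^2u^2\bigr)}
{\int_M w\,u^2}
\end{equation}
over nonzero $u\in H^1(M)$. This is the lowest eigenvalue of an elliptic
operator on a closed connected manifold. The minimizers are therefore
the multiples of a single smooth positive function, which we now
denote by $u$. We have $\lambda>0$, since otherwise $\Delta\xvec=0$ and
$\xvec$ would be constant. Replacing $w$ by $tw$ divides $\lambda$ by
$t^2$ and leaves Eq.~(\ref{eq:weight}) unchanged, so we may assume that
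$\lambda=n^2$. With this normalization, Eq.~(\ref{eq:weight}) is
equivalent to Eq.~(\ref{eq:volume}).

Consider the equation
\begin{equation}\label{eq:poisson}
\dv(u^2\nabla\phi)=n\,w\,u^2
-\frac{1}{nw}\Bigl(|\nabla u|^2+\frac14|\Hvec|^2u^2\Bigr)\ .
\end{equation}
The right side has integral zero because $\lambda=n^2$, and so there is
a smooth solution $\phi$. Dividing by $nu^2$ and completing the square,
we can write Eq.~(\ref{eq:poisson}) as
\begin{equation}\label{eq:square}
\frac{\Delta\phi}{n}=w\bigl(1+|\nabla\phi|^2\bigr)-\frac{|\hvec|^2}{4w}
-w\left|\nabla\phi+\frac{\nabla u}{n\,w\,u}\right|^2 .
\end{equation}
Thus Eq.~(\ref{eq:sub}) holds, and Proposition~\ref{prop:volume} proves
the inequality.

Now let $n\ge2$, and assume that equality holds in Eq.~(\ref{eq:weight})
for some nonzero function. That function is a minimizer of
Eq.~(\ref{eq:quotient}), and there is equality in
Eq.~(\ref{eq:volume}). By Eq.~(\ref{eq:rigid}), $M$ is totally umbilic.
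A closed, connected, totally umbilic submanifold of dimension at least
two covers a round sphere. Since $S^n$ is simply connected, the covering
is a diffeomorphism.

As Eq.~(\ref{eq:weight}) is invariant under similarities, we may assume
that we had $M=S^n$ from the outset. By Eq.~(\ref{eq:rigid}),
$\nabla^2\phi=fI$ for some function $f$. Taking the divergence and using
${\rm Ric}=(n-1)I$, we find $n\nabla f+(n-1)\nabla\phi=\nabla f$, so that
$f+\phi$ is constant. After adding a constant to $\phi$, we have
$\Delta\phi=-n\phi$, and hence $\phi=\bvec\cdot\xvec$ for some
$\bvec\in\R^{n+1}$. Put $\beta=\sqrt{1+|\bvec|^2}$. Then
$1+|\nabla\phi|^2=\beta^2-\phi^2$, and Eq.~(\ref{eq:rigid}) reads
\begin{equation}\label{eq:w-eq}
-\phi=w(\beta^2-\phi^2)-\frac1{4w}\ .
\end{equation}
The right side is strictly increasing in $w>0$, so the only positive
solution is $w=1/\bigl(2(\beta+\phi)\bigr)$. The trace of
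Eq.~(\ref{eq:rigid}) also shows that the square in
Eq.~(\ref{eq:square}) vanishes. Therefore
$\nabla\log u=-nw\nabla\phi=\frac n2\nabla\log w$, which gives
Eq.~(\ref{eq:extremal}).

Conversely, on $S^n$ let $\phi=\bvec\cdot\xvec$,
$w=1/\bigl(2(\beta+\phi)\bigr)$ and $u=w^{n/2}$. These functions satisfy
Eq.~(\ref{eq:w-eq}) and $\nabla\log u=-nw\nabla\phi$, and hence
Eqs.~(\ref{eq:square}) and~(\ref{eq:poisson}). Integrating the latter
shows that the quotient in Eq.~(\ref{eq:quotient}) equals $n^2$.
Moreover, $2w$ is the conformal factor of a M\"obius transformation of
$S^n$, so that $\int w^n=2^{-n}|S^n|$. Thus equality holds. This last
computation is valid for $n=1$ as well.
\qed

\noindent{\bf Remark}: If both coefficients $1/4$ in
Eq.~(\ref{eq:weight}) are replaced by a number $g>1/4$, the inequality
is false in every dimension, even on the sphere. Indeed, for a pair as
in Eq.~(\ref{eq:extremal}) with $\bvec\ne0$, the left side minus the
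right side equals $(1-4g)\int w^{-1}|\nabla u|^2<0$.
\bigskip

\noindent{\sc Proof of Theorem~\ref{thm:main}(a).}\
Taking $w=1$ in Eq.~(\ref{eq:weight}) gives $e_0(M,1/4)\ge n^2/(4R^2)$.
For $0<g\le1/4$ we have
$$
|\nabla u|^2+g|\Hvec|^2u^2\ge
4g\Bigl(|\nabla u|^2+\frac14|\Hvec|^2u^2\Bigr)\ ,
$$
and so $e_0(M,g)\ge4g\,e_0(M,1/4)\ge gn^2/R^2$. If the two ends are
equal, then the ground state for the coupling $1/4$ gives equality in
Eq.~(\ref{eq:weight}). For $n\ge2$, this implies that $M$ is a round
sphere. The converse was noted in the Introduction.
\qed

%*********************************************************
\section{Nonlinear ground states}
\label{sec:nonlinear}

For couplings below $1/4$, the $L^2$ norm in Eq.~(\ref{eq:e0}) can be
replaced by a stronger norm without changing the sharp constant. To see
this, we adapt the weight in Theorem~\ref{thm:weight} to the minimizer
of the corresponding Sobolev quotient. Let $q^*=2n/(n-2)$ for $n\ge3$,
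and $q^*=\infty$ for $n\le2$.

\begin{prop}\label{prop:sobolev}
Let $q$ be finite, with $2\le q\le q^*$. Then for all $u\in H^1(M)$,
\begin{equation}\label{eq:sobolev}
\int_M\Bigl(|\nabla u|^2+\frac{1}{2q}|\Hvec|^2u^2\Bigr)
\ \ge\ \frac{n^2}{2q\,R^2}\,|M|^{1-2/q}\,\|u\|_q^2\ .
\end{equation}
If $n\ge2$, $q<q^*$ and $u\ne0$, there is equality if and only if $M$ is
a round sphere and $u$ is constant.
\end{prop}

\noindent{\bf Remark}: The case $q=2$ is Theorem~\ref{thm:main}(a) at
$g=1/4$. For $n\ge3$ and $q=q^*$ the volume drops out, and we obtain
$$
\int_M\Bigl(|\nabla u|^2+\frac{n-2}{4n}|\Hvec|^2u^2\Bigr)
\ge\frac{n(n-2)}4\,|S^n|^{2/n}\,\|u\|_{q^*}^2\ .
$$
This endpoint is the theorem of Case and Mengesha \cite{CM} for closed
$M$, and here only the proof is different. For surfaces,
Eq.~(\ref{eq:sobolev}) holds for every finite $q\ge2$.
\bigskip

\noindent{\sc Proof of Proposition~\ref{prop:sobolev}.}\
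Assume first that $q<q^*$. Let $\Lambda$ be the infimum of the left side
of Eq.~(\ref{eq:sobolev}) subject to $\|u\|_q=1$. The quadratic form is
coercive on $H^1(M)$ by Theorem~\ref{thm:main}(a), and the embedding
into $L^q(M)$ is compact. Hence there is a nonnegative minimizer $\psi$.
By elliptic regularity and the strong maximum principle, $\psi$ is
smooth and positive, and
\begin{equation}\label{eq:EL}
-\Delta\psi+\frac1{2q}|\Hvec|^2\psi=\Lambda\psi^{q-1}\ .
\end{equation}
Choose
$$
w=\psi^{(q-2)/2}\ ,\qquad v=\psi^{q/2}\ .
$$
Multiplying Eq.~(\ref{eq:EL}) by $\frac q2\psi^{q/2}$ and integrating by
parts gives
$$
\int_M\Bigl(\frac{q^2}4\psi^{q/2-1}|\nabla\psi|^2
+\frac14|\Hvec|^2\psi^{q/2+1}\Bigr)=\frac{q\Lambda}2\int_M\psi^{3q/2-1}\ ,
$$
which is the same as
$$
\int_M\frac1w\Bigl(|\nabla v|^2+\frac14|\Hvec|^2v^2\Bigr)
=\frac{q\Lambda}{2}\int_M w\,v^2\ .
$$
By Theorem~\ref{thm:weight},
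\begin{equation}\label{eq:Lambda}
\Lambda\ge\frac{n^2}{2q}
\left(\frac{|S^n|}{\int_M\psi^{n(q-2)/2}}\right)^{2/n}.
\end{equation}
The condition $2\le q<q^*$ says that $0\le n(q-2)/2<q$. Since
$\|\psi\|_q=1$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
\Bigl(\int_M\psi^{n(q-2)/2}\Bigr)^{2/n}\le|M|^{2/n-1+2/q}\ .
\end{equation}
Eqs.~(\ref{eq:Lambda}) and~(\ref{eq:holder}) prove
Eq.~(\ref{eq:sobolev}) for $q<q^*$. When $n\ge3$, the case $q=q^*$
follows by letting $q\uparrow q^*$ for a fixed smooth $u$, and then by
density.

Suppose that $n\ge2$, $q<q^*$, and that equality holds for $u$ with
$\|u\|_q=1$. We may then take $\psi=|u|$, and there is equality in both
Eq.~(\ref{eq:Lambda}) and Eq.~(\ref{eq:holder}). By the first, $M$ is a
round sphere. If $q>2$, the second shows that $\psi$ is constant. If
$q=2$, then $\psi$ is the ground state on the sphere, and is again
constant. As $u\in H^1(M)$ and $M$ is connected, $u$ is constant too.
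The converse is immediate.
\qed

The dual form of Eq.~(\ref{eq:sobolev}) is a sharp one-bound-state
inequality of Keller--Lieb--Thirring type, in which the submanifold and
the potential both vary. For such bounds on the fixed round sphere, see
\cite{DEL}.

\begin{cor}\label{cor:keller}
Let $1<p<\infty$, $p\ge n/2$ and $0<g\le(p-1)/(4p)$. Let $V\in L^p(M)$
be real, and assume that $\overline V=|M|^{-1/p}\|V\|_p$ is at most
$gn^2/R^2$. Then
$$
-\Delta+g|\Hvec|^2-V\ \ge\ \frac{gn^2}{R^2}-\overline V
$$
in the sense of quadratic forms. The bound is attained by nonnegative
constant potentials on the round sphere.
\end{cor}

\noindent{\sc Proof.}\
Put $q=2p/(p-1)$. Then $q\le q^*$, $1-2/q=1/p$ and $2qg\le1$. We
multiply Eq.~(\ref{eq:sobolev}) by $2qg$ and use
$\int Vu^2\le\|V\|_p\|u\|_q^2$ to obtain
$$
\int_M\bigl(|\nabla u|^2+g|\Hvec|^2u^2-Vu^2\bigr)
\ge\Bigl(\frac{gn^2}{R^2}-\overline V\Bigr)|M|^{1/p}\|u\|_q^2\ .
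$$
The claim follows because $|M|^{1/p}\|u\|_q^2\ge\|u\|_2^2$.
\qed

%*********************************************************
\section{Collapsed hypersurfaces}
\label{sec:collapsed}

The counterpart of the collapsed curve of \cite{EHL,BT} is a flat
$n$-dimensional ball covered twice. Its curvature is carried entirely by
the rim, where it acts as a Dirichlet condition. The resulting energy
does not depend on $g$.

\begin{prop}\label{prop:collapsed}
For each $n\ge1$ there are smooth closed convex hypersurfaces
$M_\eps\subset\R^{n+1}$ such that, for all $g>0$,
$$
\limsup_{\eps\to0}\ e_0(M_\eps,g)\,R(M_\eps)^2
\le j_n^2\left(\frac{2|B^n|}{|S^n|}\right)^{2/n}.
$$
\end{prop}

\noindent{\sc Proof.}\
Take a smooth closed convex plane curve that is symmetric about the
vertical axis, contains the segments $[-1,1]\times\{\pm\eps\}$, and lies
in the rectangle $[-1-\eps,1+\eps]\times[-\eps,\eps]$. Rotating it about
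that axis in $\R^{n+1}$ produces a smooth convex hypersurface $M_\eps$.
It lies in the cylinder $(1+\eps)\overline{B^n}\times[-\eps,\eps]$.
Surface area is monotone under inclusion of convex bodies, and so
$|M_\eps|\le2|B^n|+O(\eps)$.

On the other hand, $M_\eps$ contains the flat ball $B^n\times\{\eps\}$,
on which $\Hvec=0$. We use the first Dirichlet eigenfunction of this
ball, extended by zero, as a trial function in Eq.~(\ref{eq:e0}). This
gives $e_0(M_\eps,g)\le j_n^2$.
\qed

\noindent{\sc Proof of Theorem~\ref{thm:main}(b).}\
The lower bound in Eq.~(\ref{eq:gn}) is part (a). If
$gn^2>j_n^2\,(2|B^n|/|S^n|)^{2/n}$, then by
Proposition~\ref{prop:collapsed} the hypersurface $M_\eps$ violates
Eq.~(\ref{eq:main}) for small $\eps$. This proves the upper bound.
Finally, $2|B^n|\le|S^n|$, and the first positive zero of $J_\nu$ is
$\nu+O(\nu^{1/3})$ as $\nu\to\infty$ \cite[\S10.21(vii)]{DLMF}. Hence
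the upper bound is at most $j_n^2/n^2=1/4+O(n^{-2/3})$.
\qed

\noindent{\bf Remark}: For $n=1$, the upper bound in Eq.~(\ref{eq:gn})
is exactly $1$, the true critical coupling. In high dimensions it is the
lower bound that becomes accurate. For every $g>1/4$, the infimum of
$e_0(M,g)R^2$ lies between $n^2/4$ and $j_n^2$, so the doubly covered
ball is a minimizer to leading order in $n$. We do not know whether it
gives the exact infimum for large $g$ when $n\ge2$.

%*********************************************************
\section{The integral over a normal space}
\label{sec:normal}

It remains to prove the identity used in Eq.~(\ref{eq:chain}). What
matters is that its right side depends neither on $\hvec$ nor on $\rho$.

\begin{lemma}\label{lem:normal}
Let $n,m\ge1$, $\rho>0$, $w>0$ and $\hvec\in\R^m$. Then
\begin{equation}\label{eq:normal}
\int_{\R^m}
\Bigl(w\rho^2-\frac{|\hvec|^2}{4w}-\hvec\cdot\yvec\Bigr)_+^n
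\frac{d\yvec}{(\rho^2+|\yvec|^2)^{n+m/2}}
=w^n\int_{\R^m}\frac{d\zvec}{(1+|\zvec|^2)^{n+m/2}}\ .
\end{equation}
\end{lemma}

\noindent{\sc Proof.}\
Substitute $\yvec=\rho\zvec$ and put $\kvec=\hvec/(2\rho w)$. The left
side of Eq.~(\ref{eq:normal}) becomes
$$
w^n\int_{\R^m}\frac{(1-|\kvec|^2-2\kvec\cdot\zvec)_+^n}
{(1+|\zvec|^2)^{n+m/2}}\,d\zvec\ ,
$$
and we must show that this integral is independent of $\kvec$. By a
rotation, we may take $\kvec=(k,0,\dots,0)$ with $k\ge0$. Write
$\zvec=(t,\zvec')$. By scaling, the integral of the density over
$\zvec'\in\R^{m-1}$ is a constant multiple of $(1+t^2)^{-n-1/2}$. It
therefore suffices to consider
$$
I(k)=\int_{-\infty}^\infty
\frac{(1-k^2-2kt)_+^n}{(1+t^2)^{n+1/2}}\,dt\ .
$$
Let $t=\tan\theta$ and $k=\tan\alpha$, where $|\theta|<\pi/2$ and
$0\le\alpha<\pi/2$. Then
$$
1-k^2-2kt=\frac{\cos(\theta+2\alpha)}{\cos^2\alpha\,\cos\theta}\ ,
$$
which is positive exactly when $\theta<\pi/2-2\alpha$. In terms of
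$\tau=\theta+\alpha$, the range of integration is symmetric, and
$$
I(k)=\frac1{\cos^{2n}\alpha}\int_{-\pi/2+\alpha}^{\pi/2-\alpha}
\cos^{n-1}(\tau-\alpha)\,\cos^n(\tau+\alpha)\,d\tau\ .
$$
The product $\cos(\tau-\alpha)\cos(\tau+\alpha)=\cos^2\alpha-\sin^2\tau$
is even in $\tau$. Only the even part $\cos\alpha\cos\tau$ of the
remaining factor $\cos(\tau+\alpha)$ contributes to the integral. With
$\sigma=\sin\tau/\cos\alpha$, we arrive at
$$
I(k)=\frac1{\cos^{2n-1}\alpha}\int_{-\pi/2+\alpha}^{\pi/2-\alpha}
(\cos^2\alpha-\sin^2\tau)^{n-1}\cos\tau\,d\tau
=\int_{-1}^1(1-\sigma^2)^{n-1}\,d\sigma\ ,
$$
which does not depend on $k$.
\qed

%*********************************************************
\appendix
\section*{Appendix}

\section{Submanifolds with boundary}

Because both the weight and the codimension are arbitrary,
Theorem~\ref{thm:weight} can be localized.

\begin{prop}\label{prop:boundary}
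Let $M$ be a compact connected immersed submanifold of $\R^N$ with
smooth boundary, and let $w$ be smooth and positive on $M$. Then
Eq.~(\ref{eq:weight}) holds for all $u\in H^1_0(M)$. In particular,
Eq.~(\ref{eq:main}) holds for the lowest Dirichlet eigenvalue when
$0<g\le1/4$.
\end{prop}

\noindent{\sc Proof.}\
By density, we may assume that $u$ is smooth and that its support $K$
lies in the interior of $M$. Let $M'$ be the double of $M$, and let
$\iota:M'\to\R^L$ be any smooth embedding. Choose a smooth function
$\chi$, compactly supported in the interior of $M$, that equals $1$ on a
neighborhood $U$ of $K$. Choose $\eta\in C_c^\infty(U)$ that equals $1$
on a neighborhood $W$ of $K$. The map
$$
\xvec'=\bigl(\chi\,\xvec,\ (1-\eta)\,\iota\bigr):M'\to\R^{N+L}
$$
is an immersion, since its first component is one on $U$ and its second
component is one outside the support of $\eta$. It agrees with
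$(\xvec,0)$ on $W$.

Take $\zeta_k\in C_c^\infty(W)$ with $0\le\zeta_k\le1$, $\zeta_k=1$ on
$K$, and $\zeta_k\to0$ pointwise outside $K$. We apply
Theorem~\ref{thm:weight} on $M'$ with the weights
$w_k=\zeta_kw+(1-\zeta_k)/k$. The two integrals that contain $u$ are the
same as on $M$. By dominated convergence,
$\int_{M'}w_k^n\to\int_Kw^n\le\int_Mw^n$, and Eq.~(\ref{eq:weight})
follows. The last statement is deduced from the case $w=1$ as in the
proof of Theorem~\ref{thm:main}(a).
\qed

\noindent{\bf Remark}: A flat ball shows that the Dirichlet version of
Eq.~(\ref{eq:main}) fails for
$$
g>\frac{j_n^2}{n^2}\left(\frac{|B^n|}{|S^n|}\right)^{2/n}.
$$
This bound equals $1/4$ for $n=1$, and it is less than $0.37$ for $n=2$.
A proof of Eq.~(\ref{eq:main}) at $g=1/2$ for surfaces would thus have
to use in an essential way that the surface is closed, as is the case
for the ovals inequality itself.

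\end{document}
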